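\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\CD}{CD}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\optpb}[3]{\medskip\noindent\begin{minipage}{\textwidth}
#1\\ INSTANCE: #2\\ TASK: #3\end{minipage}\medskip}

\begin{document}

\title{The approximation complexity of centroidal bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
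A set of vertices of a graph $G$ is centroidal locating if no two vertices of
$G$ rank its members in the same way by distance. The least size of such a set
is the centroidal dimension $\CD(G)$. Foucaud, Klasing and Slater gave a
polynomial-time algorithm that finds a centroidal locating set of size
$O(k^2\ln n)$ in a graph of order $n$ and centroidal dimension $k$. They ruled
out approximation ratios $o(\ln n)$, and asked for the exact approximation
complexity of the problem.

We show that their algorithm is essentially optimal, in both of its factors.
Assume that \textsc{3-Sat} with $m$ clauses requires time $2^{m^{1-o(1)}}$.
Then for every $\eps>0$, and throughout the range
$(\ln n)^{1+\eps}\leq k\leq\exp((\ln n)^{1-\eps})$, no polynomial-time algorithm
distinguishes $\CD(G)\leq k$ from $\CD(G)>k^{2-\eps}\ln n$. In particular, the
best solution size that can be guaranteed in terms of $k$ alone has exponent
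exactly~$3$. The proof combines an encoding of equality constraints by graph
distances with an agreement theorem for lists of partial assignments. We also
show that the problem is \textsf{NP}-hard to approximate within any power of
$\ln n$, and quasi-\textsf{NP}-hard within $\exp((\ln n)^{1-\eps})$, and we
lower the best known ratio from $O(\sqrt{n\ln n})$ to $O(n^{1/3}\ln n)$.
\end{abstract}

\section{Introduction}

In a graph identification problem, detectors are placed on a few vertices so
that their reports reveal the position of an intruder. In the model of
Slater~\cite{S75} and of Harary and Melter~\cite{HM76}, a detector reports its
distance to the intruder, and the least number of detectors is the
\emph{metric dimension}. For \emph{locating-dominating sets} and
\emph{identifying codes}, a detector only watches its own neighbourhood.

These models have the same approximation complexity. Each detector
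distinguishes a fixed family of pairs of vertices, so the greedy algorithm for
set cover achieves ratio $O(\ln n)$ on graphs of order $n$, and this order of
magnitude is optimal. For the metric dimension see Khuller, Raghavachari and
Rosenfeld~\cite{KRR96} and Hauptmann, Schmied and Viehmann~\cite{HSV12}; for the
other two models see Gravier, Klasing and Moncel~\cite{GKM08}.

Foucaud, Klasing and Slater~\cite{FKS14} proposed a model in which one only
learns the \emph{order} in which the detectors notice the intruder. A pursuit
game based on it was later studied by Bosek et al.~\cite{BGG18}. We show that
this model is much harder to approximate than the classical ones, and we
determine by how much.

\subsection{Centroidal detection}

Let $G$ be a connected graph with distance function $d$. A pair $\{b,b'\}$ of
vertices \emph{separates} $x$ and $y$ if $d(x,b)-d(x,b')$ and $d(y,b)-d(y,b')$
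have different signs, where zero counts as a sign of its own.

\begin{definition}[\cite{FKS14}]
A set $B\subseteq V(G)$ is a \emph{centroidal locating set} if any two distinct
vertices of $G$ are separated by a pair contained in $B$. A smallest such set is
a \emph{centroidal basis}, and its size is the \emph{centroidal dimension}
$\CD(G)$.
\end{definition}

We write \textsc{Centroidal Dimension} for the problem of finding a centroidal
basis. Let $k=\CD(G)$. It is shown in~\cite{FKS14} that
$k\geq(1+o(1))\ln n/\ln\ln n$, and that choosing separating pairs greedily gives
a centroidal locating set of size
\begin{equation}\label{eq:greedy}
O(k^2\ln n).
\end{equation}
This yields the approximation ratio $O(\sqrt{n\ln n})$. The only lower bound
proved there is that ratios $o(\ln n)$ are \textsf{NP}-hard, and the exact
approximation complexity is posed as a question~\cite[Section~5]{FKS14}. We know
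of no later progress on it.

Our main result is that~\eqref{eq:greedy} is essentially optimal. It rests on
the \emph{Satisfiability Hypothesis} of Stearns and Hunt~\cite{SH90}, in the
following form.

\begin{quote}
(SH) There is no $\delta>0$ such that \textsc{3-Sat} on formulas with $m$
clauses can be decided in deterministic time $2^{O(m^{1-\delta})}$.
\end{quote}

\noindent We do not use the stronger Exponential Time Hypothesis, a refutation
of which was announced in October 2026 (see~\cite{MIT26}).

\begin{theorem}\label{thm:main}
Let $0<\eps<1$, and let $k(n)$ be an integer function, computable in time
polynomial in $n$, such that
$(\ln n)^{1+\eps}\leq k(n)\leq\exp\left((\ln n)^{1-\eps}\right)$ for all large
$n$. Under (SH), no polynomial-time algorithm distinguishes connected graphs $G$
of order $n$ with
$$\CD(G)\leq k(n)\qquad\text{from those with}\qquad
\CD(G)>k(n)^{2-\eps}\ln n.$$
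\end{theorem}

For polylogarithmic $k$, exhaustive search takes quasi-polynomial time, so one
cannot expect \textsf{NP}-hardness throughout this range.

\subsection{Covering with pairs}

\textsc{Centroidal Dimension} is a special case of the set cover with pairs
problem of Hassin and Segev~\cite{HS05}. The general problem contains Kortsarz's
\textsc{Min-Rep}~\cite{K01} and is therefore hard to approximate (see Johnson et
al.~\cite{JBD16}). Two obstacles lie between these facts and
Theorem~\ref{thm:main}.

The first obstacle is geometric. Encoding a constraint by a comparison of
distances requires long paths, and already a path of length $\ell$ has
centroidal dimension $\Omega(\sqrt{\ell})$~\cite{FKS14}. We have to identify all
auxiliary vertices with $O(\ln n)$ detectors, and yet prevent detectors placed
on these vertices from satisfying the constraints.

The second obstacle is the size of the gap. Dinur and Manurangsi~\cite{DM18}
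constructed constraint satisfaction problems with $k$ variables and $\binom k2$
constraints in which, for negative instances, a labelling satisfies at most
$k^{1+o(1)}$ constraints. If several labels per variable are allowed, their
bound shows that $k^{3/2-o(1)}$ labels are needed to satisfy everything; we need
$k^{2-\eps}$. Manurangsi, Rubinstein and Schramm~\cite{MRS21} obtained quadratic
gaps for related problems from an average-case hypothesis on planted cliques.
Their constraints are not equality constraints, which are the ones that we can
express by distances. We keep the instances of~\cite{DM18}, as well as their
idea that many disjoint paths of agreements force the two ends to nearly agree.
Our contribution at this step is to find such paths when each variable has many
labels. For this we use entropy increments of a random walk, a tool familiar
from Kaimanovich and Vershik~\cite{KV83}. The factor $\ln n$ comes from the
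complementary sets of Lund and Yannakakis~\cite{LY94}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} introduces an auxiliary problem, \textsc{Agreement
Cover}, and lists the results that we quote. In Section~\ref{sec:graphs}, we
realize its optimum as the centroidal dimension of a graph, up to an additive
term $O(\ln n)$. Section~\ref{sec:agree} contains the agreement theorem.

In Section~\ref{sec:complex}, we prove Theorem~\ref{thm:main} and describe the
achievable guarantees of the form $k^\alpha(\ln n)^\beta$. We then turn to
ratios that depend on $n$ only. There we improve both known bounds, but they do
not meet.

\section{Preliminaries}\label{sec:prelim}

We write $[r]=\{1,\ldots,r\}$, and $\log$ is the logarithm in base~$2$. A
\emph{test} on a finite set $O$ of \emph{objects} is a triple $(X,Y,\nu)$, where
$X,Y$ are disjoint subsets of $O$ and $\nu$ is a function on $X\cup Y$. A set
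$A\subseteq O$ \emph{passes} the test if $\nu(u)=\nu(u')$ for some
$u\in A\cap X$ and $u'\in A\cap Y$.

\optpb{\textsc{Agreement Cover}}{A set $O$ and a nonempty list of tests on $O$,
all passed by $O$.}{Find a smallest subset of $O$ that passes every test.}

The \emph{size} $N$ of an instance is the number of objects plus the number of
tests, and $\opt$ denotes its optimum. After renaming values, we may assume that
each $\nu$ takes values in $[N]$.

We quote three results. The first is the quasi-linear PCP theorem of Dinur,
which builds on work of Ben-Sasson and Sudan.

\begin{theorem}[\cite{BS08,D07}]\label{thm:pcp}
There are a constant $\eta>0$ and a polynomial-time algorithm that maps a 3-CNF
formula with $m_0$ clauses to a 3-CNF formula $\Phi$ with at most
$m_0(\log m_0)^{O(1)}$ clauses. If the first formula is satisfiable, so is
$\Phi$. Otherwise, every assignment violates at least a fraction $\eta$ of the
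clauses of $\Phi$.
\end{theorem}

The second is the construction of $(2^b,b)$-universal sets by Naor, Schulman and
Srinivasan.

\begin{theorem}[\cite{NSS95}]\label{thm:universal}
In time $2^{O(b)}$ one can construct a family $\Omega$ of $2^{b+o(b)}$ functions
$\{0,1\}^b\to\{0,1\}$ such that every $\{0,1\}$-valued function on at most $b$
points of $\{0,1\}^b$ extends to a member of $\Omega$.
\end{theorem}

The third is only used in Subsection~\ref{subsec:order}. An instance of
\textsc{Label Cover} consists of a bipartite graph, a set of labels for each
vertex, and for each edge $uv$ (with $u$ on the left) a map $\pi_{uv}$ from the
labels of $u$ to those of $v$. Its \emph{value} is the largest fraction of edges
with $\pi_{uv}(\lambda(u))=\lambda(v)$, over all labellings $\lambda$.

\begin{theorem}\label{thm:lc}
Consider the problem of distinguishing \textsc{Label Cover} instances of size
$N_0$ and value $1$ from those of value at most $s$.\\
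(a) For every constant $c>0$ and $s=(\ln N_0)^{-c}$, it is
\textsf{NP}-hard~\cite{DS14,MR10}.\\
(b) For every $\eps>0$ and $s=\exp(-(\ln N_0)^{1-\eps})$, it has no
polynomial-time algorithm unless \textsf{NP} has quasi-polynomial-time
algorithms~\cite{R98}.
\end{theorem}

The Projection Games Conjecture (see Moshkovitz~\cite{M15}) implies
\textsf{NP}-hardness for $s=N_0^{-\delta}$, with some constant $\delta>0$.

\section{Graphs with prescribed centroidal dimension}\label{sec:graphs}

This section is devoted to the following reduction.

\begin{theorem}\label{thm:reduction}
There is an integer constant $c_0$ with the following property. Given an
instance of \textsc{Agreement Cover} of size $N$ and an integer $n\geq N^{c_0}$,
one can construct in time polynomial in $n$ a connected graph $G$ of order $n$
with
$$\opt\leq\CD(G)\leq\opt+3\lceil\log n\rceil+6.$$
\end{theorem}

\subsection{The construction}

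Set $\Delta=5N^3$, $R=2\Delta+1$ and $r=\lceil\log n\rceil+2$. A \emph{code} is
a subset of $[r]$ that contains $1$ and $2$. There are at least $n$ codes. The
graph $G$ has four parts.

\begin{itemize}
\item \emph{The skeleton $H$.} Start with vertex set $O$. For each test
$(X,Y,\nu)$ and each $j\in[3N^2]$, add a \emph{gadget} $c$. It consists of a new
edge $x_cy_c$ and, for each $u\in X\cup Y$, a path of length
$$\ell(c,u)=R+3j\,\nu(u)$$
with new internal vertices. This path, called a \emph{leg}, joins $u$ to $x_c$
if $u\in X$, and to $y_c$ if $u\in Y$. Note that $R+3\leq\ell(c,u)<2R$.

\item \emph{The sheets.} Let $P$ be the set of triples $(a_1,a_2,a_3)$ of
nonnegative integers with sum $3\Delta$, and let $p=|P|$. Fix a bijection
$\mathbb Z_p\to P$ that sends $0$ to $(\Delta,\Delta,\Delta)$. For
$t\in\mathbb Z_p^3$, let $a(t)\in P$ be the image of $t_1+t_2+t_3$.

Each vertex $v$ of $H$, other than the vertices $y_c$, receives a \emph{sheet}
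with vertex set $\{v\}\times\mathbb Z_p^3$, and $(v,0)$ is identified with $v$.
Join $(v,t)$ and $(v,t')$ if, for some $\{i,j,l\}=\{1,2,3\}$, the triples $t,t'$
differ only in coordinate $l$, and $a(t')$ arises from $a(t)$ by moving one unit
from coordinate $j$ to coordinate $i$. Join $y_c$ to all neighbours of $x_c$ in
the sheet of $x_c$, and regard $y_c$ as a member of that sheet.

\item \emph{The beacons.} Give distinct codes $C(v,s)$ to the pairs $(v,s)$,
where $v$ has a sheet and $s\in\mathbb Z_p$. Add three cliques
$Z_i=\{z_{i,1},\ldots,z_{i,r}\}$ for $i\in[3]$, and let $Z$ be their union. Join
$z_{i,h}$ to $(v,t)$ if $a_i(t)=3\Delta$ and $h\in C(v,t_i)$.

\item \emph{The padding.} So far there are $N^{O(1)}$ vertices outside $Z$, so
for a suitable $c_0$ the order is at most $n$. Add vertices until it equals $n$.
Give each of them its own unused code $C$, and join it to the vertices $z_{1,h}$
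with $h\in C$.
\end{itemize}

At most $n$ codes are used. The neighbourhood of a padding vertex is a clique,
so padding does not change the distances between the other vertices.

The idea behind the sheets is that one can walk towards $Z_i$ without changing
$t_i$, because the other two coordinates suffice to steer. Thus the three
cliques read off the three coordinates of $t$, although they are far from the
skeleton.

\subsection{Distances}

\begin{lemma}\label{lemma:beacons}
For every sheet vertex $(v,t)$ and every $z_{i,h}\in Z$,
\begin{equation}\label{eq:dist}
d((v,t),z_{i,h})=3\Delta-a_i(t)+
\begin{cases}1&\text{if }h\in C(v,t_i),\\2&\text{otherwise,}\end{cases}
\end{equation}
and $d(y_c,z_{i,h})=d(x_c,z_{i,h})$ for every gadget $c$. In particular, $G$ is
connected, and all distances between $H$ and $Z$ are $R$ or $R+1$. Every pair of
distinct vertices, other than the pairs $\{x_c,y_c\}$, is separated by a pair
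from $Z$.
\end{lemma}
\begin{proof}
If $a_i(t)<3\Delta$, choose $j\neq i$ with $a_j(t)>0$, and let $l$ be the third
index. By changing $t_l$ alone we can give $t_1+t_2+t_3$ any value. Hence
$(v,t)$ has a neighbour $(v,t')$ with $a_i(t')=a_i(t)+1$ and $t'_i=t_i$. After
$3\Delta-a_i(t)$ such steps we reach a vertex adjacent to all $z_{i,h}$ with
$h\in C(v,t_i)$. As $Z_i$ is a clique, this gives the upper bound
in~\eqref{eq:dist}. The walk from $x_c$ may equally well start at $y_c$.

For the lower bound, ignore the padding and define a function $f$ as follows. On
$(v,t)$ it is the right-hand side of~\eqref{eq:dist}, and $f(y_c)=f(x_c)$. It is
$0$ on $z_{i,h}$, it is $1$ on the rest of $Z_i$, and it is $3\Delta+1$ on
$Z\setminus Z_i$. It suffices to check that $f$ changes by at most $1$ along
each edge. A sheet edge either preserves $a_i$, or preserves $t_i$ and changes
$a_i$ by $1$. On $H$, the values of $f$ are $R$ and $R+1$. A sheet vertex
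adjacent to $Z_i$ has value $1$ or $2$, and it has value $1$ if it is adjacent
to $z_{i,h}$. A sheet vertex adjacent to $Z\setminus Z_i$ has $a_i=0$, hence
value $3\Delta+1$ or $3\Delta+2$. Edges inside $Z$ are clear. This
proves~\eqref{eq:dist} and the claim on $y_c$.

Two vertices that are not separated by a pair from $Z$ have the same nearest
vertices in $Z$, and also in each $Z_i$. A vertex of $Z$ is its own unique
nearest vertex in $Z$. Every other vertex has at least two, since codes have at
least two elements. The nearest vertices of $Z_i$ to $(v,t)$ are indexed by
$C(v,t_i)$, and these three codes determine $v$ and $t$. Finally, the nearest
vertices of $Z_1$ to a padding vertex are indexed by a code used nowhere else.
\end{proof}

A vertex is \emph{private} to gadget $c$ if it lies in the sheet of $x_c$, or in
the sheet of an internal vertex of a leg of $c$. A vertex has \emph{owner}
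$u\in O$ if it lies in the sheet of $u$, or in the sheet of an internal vertex
of a leg ending at $u$. Each vertex is private to at most one gadget and has at
most one owner.

\begin{lemma}\label{lemma:types}
Let $c$ be a gadget of the test $(X,Y,\nu)$, and let $w$ be a vertex that is not
private to $c$. Then one of the following holds.\\
(a) $d(w,x_c)=d(w,y_c)\in\{\beta,\beta+1\}$, where $\beta=d(w,Z)+R$.\\
(b) $w$ has an owner $u\in X\cup Y$. With $\beta=d_{G-Z}(w,u)+\ell(c,u)$, the
pair $(d(w,x_c),d(w,y_c))$ equals $(\beta,\beta+1)$ if $u\in X$, and
$(\beta+1,\beta)$ if $u\in Y$.\\
If $w\in X\cup Y$, then (b) holds.
\end{lemma}
\begin{proof}
Let $\mu$ be the length of a shortest walk from $w$ to $x_c$ that meets $Z$. By
Lemma~\ref{lemma:beacons}, we get the same number for $y_c$, and
$\mu-d(w,Z)\in\{R,R+1\}$. So (a) holds, unless $G-Z$ has a path from $w$ to
$\{x_c,y_c\}$ of length less than $\mu$. Such a path exists when
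$w\in X\cup Y$, because then $\ell(c,w)<2R\leq\mu$.

Suppose that such a path exists, and take a shortest one. Then $w$ lies in a
sheet. The first vertex $v$ of $H$ on the path belongs to that sheet, so it is
not private to $c$. In $G-Z$, each sheet is attached to the rest at one vertex
or at two adjacent vertices. Hence the path stays in $H$ after $v$. This final
part is shorter than $2R+2$, since otherwise a detour from $v$ through $Z$ would
be at least as short. Therefore it does not contain two entire legs.

The path ends with an entire leg of $c$, starting from some $u\in X\cup Y$. It
thus goes from $v$ to $u$ without traversing an entire leg. So $v=u$, or $v$ is
an internal vertex of a leg ending at $u$. In both cases $u$ is the owner of
$w$. We have shown that every shortest path of $G-Z$ from $w$ to $\{x_c,y_c\}$
has length $\beta=d_{G-Z}(w,u)+\ell(c,u)<\mu$ and ends with the leg of $u$. The
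other vertex of $\{x_c,y_c\}$ is then at distance exactly $\beta+1$ from $w$,
and (b) holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}

\noindent\textbf{Upper bound.} Let $A\subseteq O$ pass all tests. For each
gadget $c$ of a test $(X,Y,\nu)$, there are $u\in A\cap X$ and $u'\in A\cap Y$
with $\ell(c,u)=\ell(c,u')$. By Lemma~\ref{lemma:types}, $x_c$ is closer to $u$
than to $u'$, and the opposite holds for $y_c$. With Lemma~\ref{lemma:beacons},
it follows that $A\cup Z$ is a centroidal locating set. Hence
$\CD(G)\leq\opt+3r$.

\medskip\noindent\textbf{Lower bound.} Suppose that $B$ is a centroidal locating
set with $|B|<\opt\leq N$. The owners of the vertices of $B$ are fewer than
$\opt$, so they fail some test $(X,Y,\nu)$. We count the gadgets of this test.
At most $|B|$ of them have a private vertex in $B$.

Let $c$ be any other gadget of the test, with parameter $j$, and let
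$w,w'\in B$ separate $x_c$ and $y_c$. Let $\beta,\beta'$ be the numbers given by
Lemma~\ref{lemma:types} for $w,w'$. If they differed by $2$ or more, the same
one of $w,w'$ would be strictly closer to both $x_c$ and $y_c$. Hence
\begin{equation}\label{eq:close}
|\beta-\beta'|\leq1.
\end{equation}
Moreover, $d(\cdot,x_c)-d(\cdot,y_c)$ takes different values on $w$ and $w'$. Up
to exchanging $w$ and $w'$, this leaves two cases.

In the first case, $w$ satisfies (b) with owner $u$, and $w'$ satisfies (a).
Then $\beta-\beta'$ equals $3j\nu(u)$ plus a term that depends only on $w$ and
$w'$. In the second case, both satisfy (b), with owners $u\in X$ and $u'\in Y$.
Then $\beta-\beta'$ equals $3j(\nu(u)-\nu(u'))$ plus such a term, and
$\nu(u)\neq\nu(u')$ because the owners fail the test.

In each case, for a given ordered pair $(w,w')$, at most one $j$
satisfies~\eqref{eq:close}. So the test has at most $|B|+2|B|^2<3N^2$ gadgets,
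a contradiction.\qed

\section{Partial assignments with few agreeing pairs}\label{sec:agree}

Throughout this section, $\Phi$ is a 3-CNF formula with $m$ clauses, and $(S_i)$
is a finite family of sets of clauses. For a set $I$ of indices, let
$S_I=\bigcap_{i\in I}S_i$. For a set $S$ of clauses, $\var(S)$ is the set of
variables occurring in $S$.

A \emph{view} of index $i$ is an assignment to $\var(S_i)$ that satisfies all
clauses of $S_i$. Views of different indices are considered distinct. Two views
\emph{agree} if they coincide on every variable that both of them assign. We
will show that if $\Phi$ is far from satisfiable, then in any small collection
of views, a typical view agrees with views of few different indices.

\subsection{Spread families}

\begin{definition}
Let $T,Q$ be positive integers. The family $(S_i)$ is \emph{$(T,Q)$-spread} if,
for every $1\leq s\leq Q^{13}$ and all pairwise disjoint nonempty sets
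$I_1,\ldots,I_s$ of at most $T$ indices each, the fraction of clauses outside
$S_{I_1}\cup\dots\cup S_{I_s}$ is at most $Q/s$.
\end{definition}

\begin{lemma}\label{lemma:spread}
Fix $T\geq1$. Let $q,\kappa\geq2$ be integers, let $Q=2q^{2T}$, and assume that
$2T\ln\kappa\leq mQ^{-28}$. In time polynomial in $\kappa$ and $m$, one can
construct a $(T,Q)$-spread family $S_1,\ldots,S_\kappa$ with $|S_i|\leq2m/q$ for
all $i$.
\end{lemma}
\begin{proof}
Let $\zeta=Q^{-14}$. We first find a family such that
\begin{equation}\label{eq:indep}
\left||S_I|/m-q^{-|I|}\right|\leq\zeta\qquad\text{whenever }1\leq|I|\leq2T.
\end{equation}
Put each clause in each $S_i$ independently with probability $1/q$. By
Hoeffding's inequality, the expected number of sets $I$
violating~\eqref{eq:indep} is at most
$2\kappa^{2T}e^{-2\zeta^2m}\leq2\kappa^{-2T}<1$. After some of the $\kappa m$
choices have been fixed, $|S_I|$ is still a sum of $m$ independent Bernoulli
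variables, and its distribution can be computed exactly by dynamic programming.
So the method of conditional expectations finds a family
satisfying~\eqref{eq:indep} in polynomial time. In particular,
$|S_i|\leq2m/q$.

Now take $I_1,\ldots,I_s$ as in the definition, and choose a clause uniformly at
random. Let $W_l$ be $q^{|I_l|}$ if the clause lies in $S_{I_l}$, and $0$
otherwise. Then $(W_l-1)^2\leq q^{2T}$. For $l\neq l'$,
applying~\eqref{eq:indep} to $I_l$, $I_{l'}$ and $I_l\cup I_{l'}$ gives
$\E[(W_l-1)(W_{l'}-1)]\leq3q^{2T}\zeta$. Since $3\zeta\leq1/s$, the probability
that all $W_l$ vanish is at most
$$\E\left[\Big(\frac1s\sum_{l=1}^s(W_l-1)\Big)^2\right]
\leq q^{2T}\Big(\frac1s+3\zeta\Big)\leq\frac Qs.\qedhere$$
\end{proof}

\subsection{Random walks}

Call a graph \emph{well-indexed} if each vertex carries an index, and no two
neighbours of the same vertex carry the same index. A \emph{stationary walk}
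starts at a vertex chosen with probability proportional to its degree, and moves
to a uniformly chosen neighbour at each step. Its law is invariant under time
reversal.

The next lemma says that, for a suitable bounded length, the two ends of such a
walk do not allow one to guess any of the indices in between.

\begin{lemma}\label{lemma:walk}
Let $a$ be a positive integer, $T=2^{48a}$ and $D\geq2^{48}$. Let $\Gamma$ be a
nonempty well-indexed graph with minimum degree at least $D$ and at most $D^a$
vertices. For each ordered pair $(u,w)$ of vertices, let $F(u,w)$ be a set of at
most $\sqrt D/T$ indices. Then there is $t$ with $2\leq t\leq T$ such that, for
a stationary walk $v_0,\ldots,v_t$, the probability that one of
$v_1,\ldots,v_{t-1}$ has its index in $F(v_0,v_t)$ is at most $1/6$.
\end{lemma}
\begin{proof}
Let $h(i)$ be the conditional entropy of $v_i$ given $v_0$, in bits. Then
$0\leq h(i)\leq a\log D$. By telescoping, there is
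$\tau\in\{1,2,4,\ldots,T/2\}$ with
$$h(2\tau)-h(\tau)\leq\frac{\log D}{48}.$$
Set $t=2\tau$. Given $v_0$, let $v'$ have the same law as $v_t$ and be
independent of $v_1,\ldots,v_\tau$. Consider the Kullback--Leibler divergence of
the law of $(v_0,\ldots,v_\tau,v_t)$ from that of $(v_0,\ldots,v_\tau,v')$. It
is the mutual information of $(v_1,\ldots,v_\tau)$ and $v_t$ given $v_0$. By the
Markov property and stationarity, it equals $h(2\tau)-h(\tau)$.

Let $\rho$ be the probability that one of $v_1,\ldots,v_\tau$ has its index in
$F(v_0,v_t)$, and define $\rho'$ in the same way with $F(v_0,v')$. For
$1\leq i\leq\tau$, given $v_0,\ldots,v_{i-1}$ and $v'$, the index of $v_i$ is
uniform on a set of at least $D$ indices. Hence
$\rho'\leq\tau(\sqrt D/T)/D\leq D^{-1/2}$.

Divergence does not increase when we only record whether an event occurs. The
divergence of a Bernoulli law of mean $\rho$ from one of mean $\rho'$ is at
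least $\rho\log(1/\rho')-1$. Thus
$$\frac\rho2\log D-1\leq\frac{\log D}{48},$$
which gives $\rho\leq1/24+2/\log D\leq1/12$. The same argument, applied to the
reversed walk, bounds the probability for $v_\tau,\ldots,v_{t-1}$ by $1/12$.
\end{proof}

\subsection{The agreement theorem}

\begin{theorem}\label{thm:sparse}
Let $a$ be a positive integer, $T=2^{48a}$, $Q\geq T$ and $D\geq Q^{30}$. Assume
that $(S_i)$ is $(T,Q)$-spread, and that every assignment violates more than a
fraction $2/Q$ of the clauses of $\Phi$. Let $\Gamma$ be a well-indexed graph on
at most $D^a$ views, in which adjacent views agree. Then
$|E(\Gamma)|\leq D\,|V(\Gamma)|$.
\end{theorem}
\begin{proof}
Suppose not. After repeatedly deleting vertices of degree less than $D$, we may
assume that $\Gamma$ is nonempty and has minimum degree at least $D$.

Say that a clause is \emph{disputed} by views $u,w$ if it contains a variable to
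which $u$ and $w$ assign opposite values. Let $\dis(u,w)$ be the fraction of
such clauses. Call $u,w$ \emph{close} if $\dis(u,w)\leq Q^{-12}$.

\medskip\noindent\textbf{Step 1: many pairs are close.} Consider a walk from $u$
to $w$ of length between $2$ and $T$, and let $I$ be the set of indices of its
internal vertices. No clause of $S_I$ is disputed by $u,w$. Indeed, if $u$ and
$w$ both assign a variable of such a clause, then every view on the walk assigns
it, and consecutive views agree.

Suppose that $u,w$ are not close. Take a maximal collection of such walks whose
sets $I$ are pairwise disjoint. As the family is spread, the collection has
fewer than $Q^{13}$ members. Let $F(u,w)$ be the union of their sets $I$. Then
$|F(u,w)|\leq TQ^{13}\leq\sqrt D/T$. By maximality, every walk from $u$ to $w$
of length between $2$ and $T$ has an internal vertex with index in $F(u,w)$. For
close pairs, set $F(u,w)=\emptyset$.

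By Lemma~\ref{lemma:walk}, for some $t\geq2$ the ends of a stationary walk
$v_0,\ldots,v_t$ are close with probability at least $5/6$. Given
$v_1,\ldots,v_{t-1}$, these ends are independent uniform neighbours of $v_1$ and
$v_{t-1}$. Hence there are two neighbourhoods $U,W$ in $\Gamma$ such that at
least $5/6$ of the pairs in $U\times W$ are close. Each of $U,W$ consists of at
least $D$ views with distinct indices.

\medskip\noindent\textbf{Step 2: many views nearly agree with each other.} Let
$W'$ be the set of views of $W$ that are close to at least $2|U|/3$ members of
$U$. By Markov's inequality, $|W'|\geq|W|/2\geq Q^2$.

Let $w,w'\in W'$. At least $|U|/3\geq Q^6$ members of $U$ are close to both.
Choose $Q^6$ of them. Their sets $S_i$ cover all but a fraction $Q^{-5}$ of the
clauses. If a clause is disputed by $w,w'$ and lies in the set of a chosen view
$u$, then $u$ assigns all its variables. So it is disputed by $u,w$ or by
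$u,w'$. Therefore
$$\dis(w,w')\leq Q^{-5}+2Q^6Q^{-12}\leq2Q^{-5}.$$

\medskip\noindent\textbf{Step 3: a global assignment.} Choose $Q^2$ members of
$W'$. Their sets $S_i$ cover all but a fraction $1/Q$ of the clauses. The
fraction of clauses disputed by some two of them is at most
$\binom{Q^2}2\cdot2Q^{-5}\leq1/Q$. Give each variable the value that it has in
one of the chosen views, or an arbitrary value if none of them assigns it. Every
clause that is covered and undisputed is then satisfied. So at most a fraction
$2/Q$ of the clauses are violated, a contradiction.
\end{proof}

\section{Complexity results}\label{sec:complex}

\subsection{Bounds in terms of the centroidal dimension}

We now prove the main theorem. We use Theorem~\ref{thm:sparse} twice: first to
show that most pairs of indices need $\Omega(\ln n)$ agreeing pairs of views,
and then to show that one view can serve in few of these pairs.

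\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decreasing $\eps$ only strengthens the statement, so let $\eps$ be rational. Fix
the constants
$$a=\lceil9/\eps\rceil,\qquad T=2^{48a},\qquad\delta=\frac{\eps}{1000T}.$$
Given a 3-CNF formula with $m_0$ clauses, let $\Phi$ be the formula of
Theorem~\ref{thm:pcp}, and let $m$ be its number of clauses. We may assume that
$m$ is large.

\medskip\noindent\textbf{Parameters.} Set
\begin{gather*}
q=\lceil m^\delta\rceil,\qquad Q=2q^{4T},\qquad b=\lceil6m/q\rceil,\qquad
n=2^{2c_0b},\\
k=k(n),\qquad\kappa=\lfloor k/2\rfloor,\qquad D=k^{\eps/3}.
\end{gather*}
For large $m$ we have $\max\{T,2/\eta\}<Q\leq m^{\eps/200}$ and
$\sqrt m\leq b\leq\ln n\leq m$. The assumptions on $k$ give
$b\leq k^{1/(1+\eps)}\leq k^{1-\eps/2}$, as well as $\ln k\leq m^{1-\eps}$ and
$\ln k=o(b)$. Consequently
\begin{equation}\label{eq:param}
D\geq m^{\eps/6}\geq Q^{30},\qquad D^a\geq k^3,\qquad Db=o(\kappa),\qquad
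4T\ln\kappa\leq mQ^{-28}.
\end{equation}
By Lemma~\ref{lemma:spread}, applied with $2T$, we obtain a $(2T,Q)$-spread
family $S_1,\ldots,S_\kappa$ with $|\var(S_i)|\leq b$ for all $i$. Let $\Omega$
be the family of Theorem~\ref{thm:universal}. We regard an assignment to at most
$b$ variables as a point of $\{0,1\}^b$, by listing its values in the order of
the variables and appending zeros.

\medskip\noindent\textbf{The instance.} The objects are all the views. Let
$e=\{i,j\}$ and $e'=\{i',j'\}$ be disjoint pairs of indices, with $i<j$ and
$i'<j'$, and put $V_{e,e'}=\var(S_e)\cap\var(S_{e'})$. For each such $e,e'$ and
each $\omega\in\Omega$ we create a test $(X,Y,\nu)$.

A view $f$ is \emph{admitted} if its index is in $e$ and
$\omega(f|_{V_{e,e'}})=0$, or if its index is in $e'$ and
$\omega(f|_{V_{e,e'}})=1$. The set $X$ consists of the admitted views of index
$i$ or $i'$, and $Y$ of those of index $j$ or $j'$. For a view $f$ with index in
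$e$, let $\nu(f)=(e,f|_{\var(S_i)\cap\var(S_j)})$, and likewise for $e'$.

For a set $A$ of views and a pair $e=\{i,j\}$, consider the agreeing pairs of
views in $A$ with indices $i$ and $j$. Let $L_e$ be the set of their common
restrictions to $\var(S_e)$. By construction, $A$ passes the test of
$(e,e',\omega)$ if and only if
\begin{equation}\label{eq:pass}
\omega(g|_{V_{e,e'}})=0\text{ for some }g\in L_e,\quad\text{or}\quad
\omega(g'|_{V_{e,e'}})=1\text{ for some }g'\in L_{e'}.
\end{equation}

If $\Phi$ is satisfiable, then the $\kappa$ restrictions of a satisfying
assignment pass every test, by~\eqref{eq:pass}. So if the set of all views fails
a test, we answer that $\Phi$ is unsatisfiable. Otherwise we have an instance of
\textsc{Agreement Cover} of size $N\leq\kappa2^b+\kappa^4|\Omega|\leq2^{2b}$.
Let $G$ be the graph of order $n$ given by Theorem~\ref{thm:reduction}.

\medskip\noindent\textbf{Satisfiable formulas.} Here $\opt\leq\kappa$, so
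$\CD(G)\leq\kappa+O(\ln n)\leq k$.

\medskip\noindent\textbf{Unsatisfiable formulas.} Now every assignment violates
more than a fraction $2/Q$ of the clauses. Let $A$ pass every test. Call a pair
$e$ \emph{short} if $|L_e|\leq b/2$.

If $e,e'$ are disjoint and short, then some $g\in L_e$ and $g'\in L_{e'}$
coincide on $V_{e,e'}$. Otherwise, the restrictions of $L_e$ and of $L_{e'}$ to
$V_{e,e'}$ would form two disjoint sets with at most $b$ points in total. Some
$\omega\in\Omega$ would be $1$ on the first and $0$ on the second, contrary
to~\eqref{eq:pass}.

Let $M$ be a maximal collection of pairwise disjoint short pairs. The family
$(S_e)_{e\in M}$ is $(T,Q)$-spread, and with respect to this family the members
of $L_e$ are views of index $e$. For any two $e,e'\in M$, join one agreeing pair
$g\in L_e$, $g'\in L_{e'}$ by an edge. We obtain a well-indexed graph with
$\binom{|M|}2$ edges and at most $|M|b/2\leq D^a$ vertices.
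Theorem~\ref{thm:sparse} and~\eqref{eq:param} give $|M|\leq Db+1=o(\kappa)$. By
maximality, every short pair meets a member of $M$. Hence
$$\sum_e|L_e|\geq\binom{\kappa-2|M|}2\frac b2\geq\frac{\kappa^2b}5.$$

Next, for each pair $e$ and each $g\in L_e$, choose one agreeing pair of views
of $A$ that gives rise to $g$, and join these two views by an edge. This defines
a graph on $A$ with $\sum_e|L_e|$ edges. A view of index $i$ has only one
restriction to $\var(S_{\{i,j\}})$, so it has at most one neighbour of index
$j$. Thus the graph is well-indexed. By Theorem~\ref{thm:sparse}, either
$|A|>D^a\geq k^3$ or $|A|\geq\kappa^2b/(5D)$, and the first inequality implies
the second. As $b=\Theta(\ln n)$, for large $m$ we conclude that
$$\CD(G)\geq\opt\geq\frac{\kappa^2b}{5D}>k^{2-\eps}\ln n.$$

\medskip\noindent\textbf{Running time.} The whole construction takes time
polynomial in $n=2^{O(m^{1-\delta})}$. A polynomial-time algorithm
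distinguishing the two cases would therefore decide the original formula in time
$2^{O(m_0^{1-\delta/2})}$, contradicting (SH).
\end{proof}

Up to its boundary, we can now describe the set of achievable guarantees.

\begin{corollary}\label{cor:region}
Let $\alpha,\beta\geq0$, and consider the task of finding in polynomial time a
centroidal locating set of size $O\left(\CD(G)^\alpha(\ln n)^\beta\right)$.\\
(a) It is possible if $\alpha\geq2$ and $\alpha+\beta>3$, and also if
$(\alpha,\beta)=(2,1)$.\\
(b) Under (SH), it is impossible if $\alpha<2$ or $\alpha+\beta<3$.
\end{corollary}
\begin{proof}
(a): This follows from~\eqref{eq:greedy} and the bound
$\CD(G)\geq(\ln n)^{1-o(1)}$, both from~\cite{FKS14}.

(b): There is a rational $\gamma>1$ with $\gamma\alpha+\beta<2\gamma+1$. Choose
$0<\eps<\min\{1,\gamma-1\}$ with $\gamma\alpha+\beta<(2-\eps)\gamma+1$, and let
$k(n)=\left\lceil\lceil\log n\rceil^\gamma\right\rceil$. If $\CD(G)\leq k(n)$,
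the algorithm would return a set of size $o\left(k(n)^{2-\eps}\ln n\right)$.
This contradicts Theorem~\ref{thm:main}.
\end{proof}

In particular, in terms of $k=\CD(G)$ alone, the greedy algorithm returns a set
of size $k^{3+o(1)}$, and under (SH) no polynomial-time algorithm guarantees
$O(k^{3-\eps})$.

\subsection{Bounds in terms of the order}\label{subsec:order}

Theorem~\ref{thm:reduction} also gives lower bounds under weaker assumptions.

\begin{theorem}\label{thm:order}
The following hold for \textsc{Centroidal Dimension} on graphs of order $n$.\\
(a) For every constant $c$, it is \textsf{NP}-hard to approximate within
$(\ln n)^c$.\\
(b) For every $\eps>0$, it has no polynomial-time
$\exp((\ln n)^{1-\eps})$-approximation unless \textsf{NP} has
quasi-polynomial-time algorithms.\\
(c) If the Projection Games Conjecture holds, it is \textsf{NP}-hard to
approximate within $n^\delta$ for some $\delta>0$.
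\end{theorem}
\begin{proof}
We use the standard passage from \textsc{Label Cover} to
\textsc{Min-Rep}~\cite{K01}. Take an instance of size $N_0$ with edge set $E$,
and make $\deg(v)$ copies of each vertex $v$. The objects are the pairs formed
by a copy of a vertex and a label of that vertex. For each edge $uv$, each copy
of $u$ and each copy of $v$, create a test. Its sets $X$ and $Y$ consist of the
objects of these two copies; $\nu$ applies $\pi_{uv}$ to the label on $X$, and
returns the label on $Y$. If the value is $1$, then $\opt\leq2|E|$.

Suppose that the value is at most $s$, and that a set of $2g|E|$ objects passes
all tests. For each $v$, let $L_v$ be a smallest set of labels selected at a
copy of $v$. Then $\sum_{uv\in E}(|L_u|+|L_v|)\leq2g|E|$. So at least half of
the edges have $|L_u|+|L_v|\leq4g$, and hence $|L_u||L_v|\leq4g^2$. Each edge is
satisfied by some pair from $L_u\times L_v$. Choosing labels at random from the
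sets $L_v$ shows that $s\geq1/(8g^2)$. Thus $\opt\geq2|E|/\sqrt{8s}$.

Take $\lceil\ln N_0\rceil$ disjoint copies of this instance, which multiplies
the optimum by $\lceil\ln N_0\rceil$, and apply Theorem~\ref{thm:reduction} with
$n=N_0^{\Theta(1)}$. The additive term now costs only a constant factor. So the
centroidal dimensions in the two cases differ by a factor $\Omega(s^{-1/2})$.
The claims follow from Theorem~\ref{thm:lc} and the remark after it, by
adjusting $c$, $\eps$ and $\delta$.
\end{proof}

On the positive side, the ratio $O(\sqrt{n\ln n})$ can be improved by adapting
the rounding that Charikar, Hajiaghayi and Karloff~\cite{CHK11} devised for
\textsc{Min-Rep}. Tirodkar and Vishwanathan~\cite{TV17} obtained the same ratio
for the closely related minimum rainbow subgraph problem. We include the short
argument.

\begin{proposition}\label{prop:algo}
A randomized polynomial-time algorithm finds, with probability at least $1/2$, a
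centroidal locating set of size $O\big(\sqrt{n\,\CD(G)}\,\ln n\big)$. Hence
\textsc{Centroidal Dimension} has a randomized $O(n^{1/3}\ln n)$-approximation
algorithm.
\end{proposition}
\begin{proof}
For each pair $c$ of vertices, let $E_c$ be the set of pairs that separate $c$.
Minimize $\sum_vx_v$ over nonnegative variables $x_v$ and $y_{c,e}$ (for
$e\in E_c$), subject to
$$\sum_{e\in E_c}y_{c,e}=1\quad\text{and}\quad
z_{c,v}:=\sum_{e\in E_c,\,v\in e}y_{c,e}\leq x_v\qquad\text{for all $c$ and $v$.}$$
The optimum $\lambda$ satisfies $2\leq\lambda\leq\CD(G)\leq n$. Select each
vertex $v$ independently with probability
$p_v=\min\{1,\,x_v\sqrt{n/\lambda}+\sqrt{\lambda/n}\}$. The expected number of
selected vertices is at most $2\sqrt{n\lambda}$.

Fix $c$ and drop it from the notation. We have $z_v\leq\min\{1,x_v\}\leq p_v$.
For $e=\{u,v\}$ we also have $y_e\leq p_up_v$. This follows from the previous
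inequality if $p_u$ or $p_v$ is $1$, and otherwise $p_up_v\geq x_u$. Let $W$ be
the sum of $y_e/(p_up_v)$ over the pairs $e=\{u,v\}\in E_c$ with both vertices
selected. Then $\E W=1$ and
$$\E W^2\leq1+\sum_v\frac{z_v^2}{p_v}+\sum_{e=\{u,v\}}\frac{y_e^2}{p_up_v}
\leq1+2+1.$$
So $c$ is separated with probability at least $(\E W)^2/\E W^2\geq1/4$.

Take the union of $\lceil12\ln n\rceil$ independent samples. It fails to be
centroidal locating with probability at most $1/4$, and it exceeds four times
its expected size with probability at most $1/4$. This proves the first claim.
With $k=\CD(G)$, the better of this solution and the greedy one has ratio
$O(\min\{\sqrt{n/k},k\}\ln n)=O(n^{1/3}\ln n)$.
\end{proof}

Proposition~\ref{prop:algo} beats~\eqref{eq:greedy} when $k$ is much larger than
$n^{1/3}$. We have not determined what happens for $k$ between
$\exp((\ln n)^{1-\eps})$ and $n^{1/3}$, nor the best ratio as a function of $n$
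alone. By the proof of Theorem~\ref{thm:order}, a positive answer to the next
question would refute the Projection Games Conjecture, unless
$\mathsf P=\mathsf{NP}$.

\begin{question}
Does \textsc{Centroidal Dimension} have a polynomial-time
$O(n^\delta)$-approximation algorithm for every $\delta>0$?
\end{question}

\end{document}
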